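\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}}

\begin{document}

\title[Cyclic decompositions of carousel tournaments]{Cyclic hamiltonian decompositions of carousel tournaments of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The carousel tournament $R_n$ is the Cayley digraph of $\Z_n$ with connection set $\{1,2,\ldots,(n-1)/2\}$, where $n$ is odd. We prove that $R_n$ has a translation-invariant decomposition into directed hamiltonian cycles if and only if $n$ is not $15$, not $21$, and not of the form $p^a$ with $p$ prime and $a \ge 2$. This settles a question of Peng, Li, Liao, and Chen for every~$n$. The exception $n = 21$ is new, and does not occur in the undirected problem.
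\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
For odd $n \ge 3$, let $H_n = \{1,2,\ldots,(n-1)/2\}$. The \emph{carousel tournament} $R_n$ has vertex set $\Z_n$, and has an arc from $x$ to $x+s$ whenever $x \in \Z_n$ and $s \in H_n$. We call $s$ the \emph{step} of this arc. A \emph{hamiltonian decomposition} of $R_n$ is a set of directed hamiltonian cycles that partitions the arcs. It is \emph{cyclic} if the translation $x \mapsto x+1$ permutes its cycles.
\end{defn}

Kelly conjectured that every regular tournament has a hamiltonian decomposition, and K\"uhn and Osthus \cite{KO} proved this for all tournaments of sufficiently large order. Their theorem does not provide decompositions with a prescribed symmetry, and there are arithmetic obstructions to these. For example, Buratti and Del Fra \cite{BD} showed that the complete graph of odd order~$n$ has a cyclic hamiltonian decomposition if and only if $n$ is neither $15$ nor a \emph{proper} prime power (that is, $p^a$ with $a \ge 2$). See \cite{JM1,JM2} for the corresponding results on the complete graph minus a $1$-factor and on the complete symmetric digraph.

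The underlying graph of $R_n$ is complete, so the conditions of Buratti and Del Fra are necessary for $R_n$ to have a cyclic hamiltonian decomposition. Peng, Li, Liao, and Chen \cite[Question~1]{PLLC} asked whether they are also sufficient. We show that the answer is negative for exactly one value of~$n$:

\begin{thm}\label{main}
Let $n \ge 3$ be odd. Then $R_n$ has a cyclic hamiltonian decomposition if and only if none of the following holds:
\begin{enumerate}
\item $n$ is a proper prime power,
\item $n = 15$,
\item $n = 21$.
\end{enumerate}
\end{thm}

\begin{rem}
The case where $n$ is prime is immediate. Existence was also known for the following orders, where $p$ and $q$ are distinct odd primes:
\begin{itemize}
\item $pq$, with $p,q \ge 7$ (Liao, Peng, Li, and Ma \cite{LPLM}),
\item $5p$, with $p > 5$, and $3p$, with $p$ sufficiently large \cite[Thm.~1.1]{PLLC},
\item $pq^a$, with $a \ge 2$ and $p \ge 28q^a+1$ \cite[Thm.~1.1]{PLLC}.
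\end{itemize}
None of these orders has three distinct prime factors or two repeated prime factors. Our proof does not depend on the known cases. Hence, on forgetting the directions of the arcs, it also yields the existence part of the theorem of Buratti and Del Fra for every $n \neq 21$.
\end{rem}

We construct the decompositions by adjoining one prime-power factor of $n$ at a time. Apart from some zeros, the reduction of $H_{AB}$ modulo $A$ consists of copies of $H_A$ and $-H_A$, so most of a decomposition of $R_{AB}$ can be lifted from copies of a decomposition of $R_A$. The remaining steps are placed in cycles built from two explicit patterns.

\subsection*{Outline of the paper}
Section~\ref{prelim} translates the problem into one about partitions of $H_n$, and deals with the exceptions and five small orders. Section~\ref{three} adjoins a single factor of~$3$, and Section~\ref{extend} adjoins a prime power that is at least~$9$. Section~\ref{base} treats the orders with two prime divisors from which the induction starts.

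\section{Preliminaries}\label{prelim}

\subsection{Blocks and the Factor Group Lemma}

All moduli in this paper are odd, so expressions such as $u/2$ and $u/4$ make sense as residues. The sum of a multiset $D$ is denoted by $\Sigma D$.

\begin{defn}
Let $D$ be a multiset of $d$ integers.
\begin{itemize}
\item $D$ is \emph{hamiltonian} if $d \mid \Sigma D$, and $D$ has an ordering $s_1,\ldots,s_d$ for which the partial sums $0,\ s_1,\ s_1+s_2,\ \ldots,\ s_1+\cdots+s_{d-1}$ are distinct modulo~$d$.
\item $D$ is a \emph{block modulo $n$} if it is hamiltonian and $\gcd(\Sigma D,n) = d$. (In particular, $d \mid n$.)
\item A \emph{block partition} of $H_n$ is a partition of $H_n$ into blocks modulo~$n$. It is \emph{standard} if $\gcd(n,6) = 1$ and each of $\{1\},\{2\},\{3\},\{4\}$ is one of its blocks.
\end{itemize}
\end{defn}

Whether $D$ is a block modulo $n$ depends only on its residues modulo~$n$, and is not affected by multiplying $D$ by a unit of $\Z_n$. A singleton is a block precisely when its element is a unit. A block of size $d > 1$ contains no multiple of~$d$.

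The following criterion is \cite[Prop.~2.1]{PLLC}, and has its origin in \cite{BD,JM1,JM2}. One direction is essentially the Factor Group Lemma (see \cite{WG} or \cite[\S2.3]{KMMMS}). We include the short proof.

\begin{lem}\label{criterion}
$R_n$ has a cyclic hamiltonian decomposition if and only if $H_n$ has a block partition.
\end{lem}

\begin{proof}
Let $s_1,\ldots,s_d$ be a block in $H_n$, ordered as in the definition. Start at~$0$, and follow this sequence of steps $n/d$ times. The partial sums represent the cosets of $d\Z_n$, and the total generates $d\Z_n$, so the walk is a hamiltonian cycle~$C$ with $C+d = C$. The tails of its arcs of step $s_i$ form one coset of $d\Z_n$. Therefore $C,C+1,\ldots,C+d-1$ partition the arcs whose steps belong to the block. Doing this for every block gives a cyclic decomposition.

Conversely, let $C$ belong to a cyclic decomposition, and let $d\Z_n$ be its stabilizer, where $d \mid n$. This group acts faithfully on the directed cycle~$C$, so it consists of the rotations of $C$ through multiples of $d$ positions. Hence, the steps of $C$ are obtained by repeating a sequence $s_1,\ldots,s_d$ that is a block modulo~$n$. If $s_i = s_j$, then the translation taking the $i$th arc to the $j$th must fix~$C$, because only one cycle of the decomposition contains the $j$th arc. So $i = j$. For the same reason, two cycles that have a step in common are translates of each other, and therefore yield the same block. Thus, these blocks partition~$H_n$.
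\end{proof}

The next observation is immediate from the definition.

\begin{lem}\label{lift}
Suppose $D$ is a block modulo $A$, and $p$ is an odd prime that does not divide~$A$. For $a \ge 1$, the multiset $D$ is a block modulo $Ap^a$ if and only if $p \nmid \Sigma D$.
\end{lem}

Consequently, if there are two candidates for one element of $D$ that agree modulo $A$ but differ modulo~$p$, then at least one of them gives a block modulo $Ap^a$. This is the familiar double-edge argument for lifting hamiltonian cycles \cite[\S2.3]{KMMMS}, which is also used in \cite[Lem.~2.4]{PLLC}.

\subsection{Proof of Theorem~\ref{main} from the results below}

By Lemma~\ref{criterion}, we need to determine when $H_n$ has a block partition. Lemma~\ref{exceptions} shows that it has none in the three listed cases. If $n$ is prime, then the singletons form a block partition. We may therefore assume that $n$ is not a prime power and $n \notin \{15,21\}$. Write $n = 3^cN$, where $N > 1$ and $\gcd(N,6) = 1$.

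\case{1}{Assume $N$ is a prime power.}
Then $c \ge 1$. If $c = 1$, then $N \ge 11$, and Proposition~\ref{3N} applies. If $c \ge 2$, then Proposition~\ref{twoprimes} applies with $A = N$ and $B = 3^c$, unless $n = 45$, which is in Lemma~\ref{small}.

\case{2}{Assume $N$ is not a prime power.}
We first show that $H_N$ has a standard block partition. Write $N$ as a product of powers of distinct primes, and call these its \emph{components}. Select two components $A$ and $B$, as follows.
\begin{itemize}
\item If $5$ and $7$ are both components, select these.
\item Otherwise, if some component is prime, let $A$ be the smallest prime component, and let $B$ be any other component.
\item If no component is prime, select any two, with $A$ a power of the larger prime.
\end{itemize}
Then $H_{AB}$ has a standard block partition, by Lemma~\ref{small} if $AB \in \{35,55,77\}$, and by Proposition~\ref{twoprimes} otherwise. Every remaining component is at least~$11$, so Proposition~\ref{step} allows us to adjoin them one at a time. This gives a standard block partition of~$H_N$.

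If $c = 0$, we are done. If $c = 1$, apply Proposition~\ref{3N}. If $c \ge 2$, apply Proposition~\ref{step} once more, with $A = N$ and $B = 3^c$. \qed

\subsection{Two hamiltonian multisets}

The first of our patterns is Walecki's zigzag (see \cite{Alspach}). The second is obtained by inserting $0$ into an R-sequencing of a cyclic group of odd order, of the kind constructed by Friedlander, Gordon, and Miller \cite{FGM}. For prime moduli, multisets of the second type are obtained from primitive roots in \cite[Lem.~2.3]{PLLC}.

\begin{lem}\label{patterns}
Let $d = 2h+1 \ge 3$. The following multisets of residues modulo $d$ are hamiltonian, and are therefore blocks modulo~$d$.
\begin{enumerate}
\item $W(u) = \{u,u,\,2u,2u,\,\ldots,\,hu,hu,\,u/4\}$, where $u$ is a unit.
\item $V(y,z)$, which is obtained from $\Z_d \smallsetminus \{0\}$ by deleting $y+z$ and adding a second copy of each of $y$ and~$z$. Here $y$, $z$, and $y+z$ are nonzero, and $z-y$ is a unit.
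\end{enumerate}
\end{lem}

\begin{proof}
(1) The cycle with vertices $0,1,-1,2,-2,\ldots,h,-h$ has the steps $2i-1$ and $-2i$, for $1 \le i \le h$, and the closing step $h \equiv -1/2$. Since $2i-1 \equiv -2(h+1-i)$, its steps form $W(-2)$. Now multiply by $-u/2$.

(2) Let $c_i = (-1)^{i-1}i$ for $1 \le i \le h$. Modulo~$d$, these are the numbers $1,3,\ldots,d-2$, in some order. So the cycle with vertices
$$ c_1,\ c_2,\ \ldots,\ c_h,\ c_h+1,\ \ldots,\ c_2+1,\ c_1+1 $$
visits every nonzero residue once. Its steps are $\pm1,\pm3,\ldots,\pm(d-2)$, so each nonzero residue is also used once as a step. For $1 \le j \le h-1$, inserting $0$ between $c_j$ and $c_{j+1}$ replaces the step $(-1)^j(2j+1)$ with $(-1)^jj$ and $(-1)^j(j+1)$. Hence $V\bigl(uj,u(j+1)\bigr)$ is hamiltonian for every unit~$u$.

Now let $u = z-y$ and $j \equiv y/u$, with $0 \le j < d$. The hypotheses imply $j \notin \{0,h,d-1\}$. If $j < h$, we are done. If $j > h$, replace $(u,j)$ with $(-u,d-1-j)$, which merely interchanges $y$ and~$z$.
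\end{proof}

We will also use the obvious fact that, for a prime~$p$, any $p$ integers in a single nonzero class modulo $p$ form a hamiltonian multiset.

\subsection{The exceptions and a few small orders}

Only the case $n = 21$ of the following lemma is new, since the others follow from \cite{BD}.

\begin{lem}\label{exceptions}
If $n$ is a proper prime power, or $n \in \{15,21\}$, then $H_n$ has no block partition.
\end{lem}

\begin{proof}
The size of any block in $H_n$ is a proper divisor of~$n$. If $n = p^a$ with $a \ge 2$, then $p^{a-1}$ is a nonunit in $H_n$ that is divisible by every proper divisor of~$n$, so it is in no block.

Suppose $n = 3q$, with $q \in \{5,7\}$. In a block partition, the block containing $3$ must have size~$q$, and the block containing $q$ must have size~$3$. For $n = 15$, this is impossible, because $|H_{15}| = 7$. For $n = 21$, these two blocks exhaust $H_{21} = \{1,\ldots,10\}$. The elements of a block of size $3$ are congruent modulo~$3$, so the smaller block is $\{1,4,7\}$, $\{1,7,10\}$, or $\{4,7,10\}$. The sum of the larger block is then $43$, $37$, or~$34$. None of these is divisible by~$7$.
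\end{proof}

\begin{lem}\label{small}
If $n \in \{35,45,55,75,77\}$, then $H_n$ has a block partition. For $n \in \{35,55,77\}$, it can be chosen to be standard.
\end{lem}

\begin{proof}
For $n \neq 75$, take the two blocks in the following table. The third column identifies each block modulo its size. All other elements of $H_n$ are units, and are taken as singletons.
$$
\begin{array}{c|l|c|r}
n & \text{block} & \text{pattern} & \text{sum} \\ \hline
35 & 6,7,11,12,14 & V(1,2) & 50 \\
   & 5,8,9,10,13,15,17 & V(1,3) & 77 \\ \hline
45 & 3,4,6,9,18 & V(3,4) & 40 \\
   & 1,5,7,8,10,12,15,20,21 & V(1,3) & 99 \\ \hline
55 & 6,7,11,14,22 & V(1,2) & 60 \\
   & 5,10,12,13,15,16,18,19,20,23,25 & V(1,5) & 176 \\ \hline
77 & 6,8,9,11,16,22,33 & V(1,2) & 105 \\
   & 7,12,14,15,19,20,21,23,26,28,35 & V(1,4) & 220
\end{array}
$$
For $n = 75$, take the blocks $\{1\}$, $\{2\}$, $\{32\}$, $\{5,8,11\}$, $\{7,25,34\}$, and $\{10,31,37\}$. The other $25$ elements form $V(3,4)$ modulo~$25$, and their sum is~$500$.
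\end{proof}

\section{Tournaments of order $3N$}\label{three}

Throughout this section, $N \ge 11$ and $\gcd(N,6) = 1$. By a \emph{triple}, we mean a set of three integers that are congruent modulo~$3$, and whose sum is a unit modulo~$N$. The following lemma extends the approach to order $3p$ in \cite[\S4.2]{PLLC}.

\begin{lem}\label{tripling}
Suppose $H_N$ is partitioned into a three-element set $\{y,z,w\}$, some blocks modulo~$N$, and some triples. Let $x = y+z$, and assume
\begin{itemize}
\item $z-y$ and $x+w$ are units modulo~$N$,
\item $x \equiv N \pmod 3$, \ $w \not\equiv -N \pmod 3$, and $w \neq x$, and
\item either some block has more than one element, or some block is $\{t\}$, with $t \neq x$ and $t \equiv N \pmod 3$.
\end{itemize}
Then $H_{3N}$ has a block partition.
\end{lem}

\begin{proof}
The set $H_{3N}$ consists of~$N$, the two \emph{lifts} $r$ and $r+N$ of each $r \in H_N$, and the integers $r$ with $N/2 < r < N$. Note that $0 < x < N$.

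One lift $w'$ of $w$ is congruent to $N$ modulo~$3$. Then $\{N,x,w'\}$ is a block modulo $3N$. Next, choose one lift of each element of $H_N \smallsetminus \{y,z,w\}$, using the lift $x+N$ for $x$ if $x \in H_N$. This can be done so that every part becomes a block modulo $3N$:
\begin{itemize}
\item For a triple, add either $0$ or $N$ to all three elements, so that their common residue modulo $3$ is nonzero. (If the triple contains~$x$, then adding $N$ has this effect.)
\item For a block, make the sum nonzero modulo $3$ by the choice of the lift of an element other than~$x$, and apply Lemma~\ref{lift}. (If the block is $\{x\}$, then there is no need for a choice, since $3 \nmid x+N$.)
\end{itemize}

Let $D$ consist of the remaining elements of $H_{3N}$. Modulo~$N$, this is $V(y,z)$, so it suffices to arrange that $3 \nmid \Sigma D$. We claim that some block can be lifted in two ways, whose sums are nonzero and different modulo~$3$. For a block $\{t\}$ as in the hypothesis, use $t$ and $t+N$. A block with more than one element has at least five, so it has two elements other than~$x$, and varying their lifts produces all three sums modulo~$3$. This proves the claim. The two choices give different values of $\Sigma D$ modulo~$3$, so one of them is as required.
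\end{proof}

\begin{prop}\label{3N}
If either $H_N$ has a standard block partition, or $N$ is a prime power, then $H_{3N}$ has a block partition.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma~\ref{tripling}.

\case{1}{Assume $N$ is not a prime power.}
Since $H_N$ contains a nonunit, its standard block partition has a block with more than one element. Merge the singletons $\{1\}$, $\{3\}$, and $\{4\}$, and let
$$ (y,z,w) = \begin{cases} (3,4,1) & \text{if } N \equiv 1 \pmod 3, \\ (1,4,3) & \text{if } N \equiv 2 \pmod 3. \end{cases} $$

\case{2}{Assume $N$ is a power of the prime $q$.}
By Lemma~\ref{small}, we may assume $N \neq 25$. For each multiple $s$ of $q$ in~$H_N$, take $\{s,s+3,s+6\}$ if this is contained in~$H_N$, and $\{s-6,s-3,s\}$ otherwise. The sum is $3s \pm 9$, so these sets are triples. They are disjoint, because $0,\pm3,\pm6$ are distinct modulo~$q$.

If there are any such triples, then $N \ge 49$, so the second form is used only when $s \ge 19$. Hence, the triples lie in $H_N$ and avoid $\{1,2,3,4,9\}$. All other elements of $H_N$ are units. Let
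$$ (y,z,w;t) = \begin{cases}
(1,4,3;2) & \text{if } N \equiv 2 \pmod 3, \\
(3,4,9;1) & \text{if } N \equiv 1 \pmod 3 \text{ and } N \ge 19, \\
(2,5,3;1) & \text{if } N = 13,
\end{cases} $$
and take every element outside the triples and $\{y,z,w\}$ as a singleton.
\end{proof}

\section{Tournaments of order $Ap^a$}\label{extend}

\begin{notation}\label{setup}
In this section and the next:
\begin{itemize}
\item $A \ge 5$ and $\gcd(A,6) = 1$,
\item $B = p^a = 2m+1 \ge 9$, where $p$ is a prime that does not divide~$A$,
\item $n = AB$, and $n \notin \{45,55,77\}$,
\item $\ell = (p^{a-1}+1)/2$, and $k$ is whichever of $\ell$ and $\ell+1$ is even.
\end{itemize}
For each nonzero $r \in \Z_A$, the \emph{row} $L_r$ is $\{\, s \in H_n \mid s \equiv r \pmod A \,\}$.
\end{notation}

Since $(n-1)/2 = mA+(A-1)/2$, the set $H_n$ is the union of the rows and $\{A,2A,\ldots,mA\}$. The row $L_r$ is an arithmetic progression with difference~$A$. It has $m+1$ terms if $r \in H_A$, and $m$ terms otherwise. Therefore
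\begin{equation}\label{classes}
\text{each row has $\ell-1$ or $\ell$ elements in each class modulo $p$.}
\end{equation}
We also have
\begin{equation}\label{room}
m-2k \ge \begin{cases} 0 & \text{if } B = 9, \\ 1 & \text{if } B \in \{11,27\}, \\ 2 & \text{otherwise.} \end{cases}
\end{equation}
Indeed, $k = 2$ when $B$ is prime. For $B = 9,25,27$, the pair $(m,k)$ is $(4,2)$, $(12,4)$, $(13,6)$, respectively. For $B \ge 49$, we have $2k+2 \le B/3+5 \le m$.

\subsection{A block containing the multiples of $A$}

If $m$ is even, let
$$ F = \{\, jA+B \mid 1 \le j \le \tfrac m2 \,\} \cup \{\, jA-B \mid \tfrac m2 < j \le m \,\} \cup \bigl\{ \tfrac14(n+A+2B) \bigr\}. $$
(The last element is an integer, because $B \equiv 1 \pmod 4$.) If $m$ is odd, let
$$ F = \{\, jA+B \mid 2 \le j \le \tfrac{m+1}2 \,\} \cup \{\, jA-B \mid \tfrac{m+1}2 \le j \le m \,\} \cup \{A+2B\}. $$
Define units $v$ and $\r` of $\Z_A$ as follows: $(v,\rho) = (B/2,B/2)$ if $m$ is even, and $(v,\rho) = (B,2B)$ if $m$ is odd. In both cases, $\{B,\rho\} = \{v,2v\}$, and the residues $\pm B$ and $\pm\rho$ are all distinct.

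\begin{lem}\label{Bblock}
We have $F \subseteq H_n \smallsetminus \{1,2,3,4\}$, and $F \cup \{A,2A,\ldots,mA\}$ is a block modulo~$n$. The set $F$ has one element in $L_\rho$, at most $\lceil m/2 \rceil$ in each of $L_B$ and $L_{-B}$, and no others.
\end{lem}

\begin{proof}
The listed elements $jA+B$ are at most $A(B+1)/4+B$, which is less than $n/2$ because $(A-4)(B-1) > 4$. The elements $jA-B$ are less than $mA$. We have $(n+A+2B)/4 < n/2$ because $A+2B < n$. If $m$ is odd, then $B \ge 11$, so $(A-4)(B-2) > 8$, which means $A+2B < n/2$.

For the lower bound, only the elements $jA-B$ need to be checked. They are at least $\bigl((A-4)B+A\bigr)/4$. This exceeds~$4$, since $B \ge 13$ when $A = 5$.

The assertion about rows is now clear. Modulo~$B$, the set $F \cup \{A,\ldots,mA\}$ is $W(A)$. (When $m$ is odd, note that $(m+1)/2 \equiv 1/4$.) Modulo~$A$, its sum is the unit~$v$. So it is a block of size~$B$.
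\end{proof}

\subsection{Completing a partial partition}

Let
$$ T = \begin{cases} \{1,2,3,4\} & \text{if } p \neq 3, \\ \emptyset & \text{if } p = 3, \end{cases}
\qquad\text{and}\qquad
\tau = \begin{cases} 3v & \text{if } A > 5, \\ \rho & \text{if } A = 5. \end{cases} $$
Then $\tau$ is a unit of $\Z_A$, and $\tau \neq \pm B$. If $A > 5$, then we also have $\tau \neq \pm\rho$. No row contains more than one element of~$T$.

\begin{lem}\label{pairs}
Each of $L_\tau$ and $L_{-\tau}$ contains $k/2$ disjoint pairs that avoid $F \cup T$, such that the two members of each pair are nonzero and distinct modulo~$p$.
\end{lem}

\begin{proof}
Suppose $p = 3$, so $\ell \ge 2$. By \eqref{classes}, the row has at least $\ell-1 \ge k/2$ elements in each of the classes $1$ and~$2$. This suffices unless the row meets~$F$. In that case, it does so in only one element, and $A = 5$. Then $B \ge 27$, so $\ell \ge 5$ and $\ell-2 \ge k/2$.

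Suppose $p \ge 5$. Choose the pairs one after another. At most two elements of the row are in $F \cup T$, and at most $k-2$ are in earlier pairs. A new element also has to avoid at most two classes modulo~$p$. So it suffices to know that $k+2\ell < m$. If $a = 1$, then $k+2\ell = 4$ and $m \ge 5$. If $a \ge 2$, then $B \ge 25$, so $k+2\ell \le 3B/10+5/2 < m$.
\end{proof}

Fix such pairs, let $P$ be their union, and let $Z = F \cup P \cup T$.

\begin{lem}\label{capacity}
Every row $L_r$ satisfies
$$ |(F \cup P) \cap L_r| \le m-k \qquad\text{and}\qquad |Z \cap L_r| \le |L_r|-k. $$
\end{lem}

\begin{proof}
The set $F \cup P$ has at most $\lceil m/2 \rceil$ elements in each of $L_B$ and $L_{-B}$. In any other row, it has at most $k$ if $A > 5$, and at most $k+1$ if $A = 5$. Since $B \neq 9$ when $A = 5$, the first inequality follows from \eqref{room}.

This implies the second, unless $T$ meets a row of size~$m$. In that case, $A \in \{5,7\}$ and $p \neq 3$. Then $B \notin \{9,11,27\}$, so $m \ge 2k+2$. Hence $\lceil m/2 \rceil$ and $k+1$ are both at most $m-k-1$.
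\end{proof}

\begin{defn}
Let $\mathcal D$ be a family of disjoint blocks modulo~$n$, contained in the union of the rows and disjoint from~$Z$. An element of a row is \emph{unused} if it is neither in $Z$ nor in a member of~$\mathcal D$. Let $u_r$ be the number of unused elements of~$L_r$. We say that $\mathcal D$ is \emph{admissible} if $u_r \ge k$ for every~$r$. Its \emph{surplus} is then the multiset in which each nonzero $r \in \Z_A$ has multiplicity $u_r-k$.
\end{defn}

By Lemma~\ref{capacity}, the empty family is admissible.

\begin{lem}\label{complete}
Suppose the surplus of some admissible family can be partitioned into blocks modulo~$A$. Then $H_n$ has a block partition, which is standard if $p \neq 3$.
\end{lem}

\begin{proof}
Take the blocks of the surplus one at a time, and replace each of their entries $r$ with an unused element of~$L_r$. Whenever an element is to be chosen, at least $k+1 > \ell$ candidates remain, so \eqref{classes} shows that they are not all congruent modulo~$p$. Thus, the last element of each block can be chosen to make its sum nonzero modulo~$p$. By Lemma~\ref{lift}, the resulting sets are blocks modulo~$n$.

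Exactly $k$ elements of every row are now unused. The nonzero residues modulo $A$ are partitioned by $4\tau H_A$ and $-4\tau H_A$. Therefore, the unused elements can be divided into $k$ sets, such that, modulo~$A$:
\begin{itemize}
\item $k/2$ of them are $W(4\tau)$ with one copy of $\tau$ deleted, and
\item $k/2$ of them are $W(-4\tau)$ with one copy of $-\tau$ deleted.
\end{itemize}
Assign a different pair of $P$ to each of these sets, taking it from $L_\tau$ for a set of the first kind, and from $L_{-\tau}$ for a set of the second kind. By Lemmas \ref{patterns} and~\ref{lift}, one member of the pair completes the set to a block modulo~$n$. The other member is a unit modulo~$n$, and is taken as a singleton.

Finally, add the block of Lemma~\ref{Bblock}, and take each element of $T$ as a singleton.
\end{proof}

\begin{prop}\label{step}
Assume Notation~\ref{setup}. If $H_A$ has a standard block partition, then $H_n$ has a block partition, which is standard if $p \neq 3$.
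\end{prop}

\begin{proof}
Let $M$ be the multiset in which each nonzero $r \in \Z_A$ has multiplicity $|L_r|-k$. It consists of one copy of $H_A$ and $m-k$ copies of
$$ \Z_A \smallsetminus \{0\} = vH_A \cup (-v)H_A. $$
So the standard partition and its multiples by $\pm v$ give a partition of $M$ into blocks modulo~$A$. The copy of $H_A$ contributes the singletons $1,2,3,4$. The other copies contribute each of $\pm v,\pm2v,\pm3v$ as a singleton $m-k$ times.

Every element of $F \cup P$ is congruent to one of these six residues. By Lemma~\ref{capacity}, we can therefore delete from $M$, for each element of~$Z$, a singleton with the same residue. What remains is a partition of the surplus of the empty family into blocks modulo~$A$, so Lemma~\ref{complete} applies.
\end{proof}

\section{Tournaments of order $q^bp^a$}\label{base}

When $A$ is a proper prime power, there is no block partition of $H_A$ to start from. Instead, we use blocks of size $p$ to remove all of the nonunits from the surplus.

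\begin{prop}\label{twoprimes}
Assume Notation~\ref{setup}, and suppose $A = q^b$, where $q$ is prime. If either
\begin{itemize}
\item $b = 1$, or
\item $a \ge 2$ and $p < q$,
\end{itemize}
then $H_n$ has a block partition, which is standard if $p \neq 3$.
\end{prop}

\begin{proof}
By Lemma~\ref{complete}, it suffices to find an admissible family whose surplus consists of units of~$\Z_A$. If $b = 1$, the empty family will do. So we may assume $a,b \ge 2$ and $p < q$. Let $e = A/q$, and note that $e \ge q \ge 5$.

There are $e-1$ rows $L_r$ with $q \mid r$, and they are disjoint from~$Z$. From each of them, select $|L_r|-k$ elements that are not divisible by~$p$. This is possible by \eqref{classes}. For each nonzero class $c$ modulo~$p$, let $X_c$ be the set of selected elements in that class, so $|X_c| \le (e-1)\ell$.

Divide $X_c$ into groups of size $p-1$, and at most one smaller nonempty group. We will enlarge each group to size~$p$, by adding elements of the class $c$ that are not divisible by~$q$. Call these elements \emph{fillers}. The number $f_c$ of fillers needed for the class $c$ satisfies
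\begin{equation}\label{demand}
f_c \le \frac{(e-1)\ell}{p-1}+p-1.
\end{equation}
An enlarged group is a block modulo $n$ if its sum is divisible by neither $p^2$ nor~$q$, and this can be ensured by the choice of its last filler. Thus, when the fillers are chosen one at a time, each has to avoid
\begin{itemize}
\item at most one class modulo $p^2$, and
\item the class $0$, and at most one other class, modulo~$q$.
\end{itemize}

A row is \emph{eligible} for a given filler if it is disjoint from $Z$ and its class modulo $q$ is allowed. The set $Z$ meets at most nine rows, and at most five if $p = 3$. So there are at least $(q-2)e-9$ eligible rows, and at least $(q-2)e-5$ if $p = 3$.

We show that the fillers can be taken from eligible rows, with at most $m-k$ coming from any one row. The enlarged groups will then form an admissible family whose surplus contains no multiple of~$q$, as required.

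\case{1}{Assume $B \neq 9$.}
Let $\beta = p^{a-2}$. A row has at least $(p\beta-1)/2$ elements in the class~$c$, and at most $(\beta+1)/2$ in any class modulo~$p^2$. So each eligible row has at least
$$ \gamma = \frac{(p-1)\beta}{2}-1 $$
elements that satisfy all of the congruence conditions. We allow at most $\gamma$ fillers of each class in each row. This respects the required limit, because
$$ (p-1)\gamma \le \frac{p(p-1)\beta}{2}-2 \le m-k. $$

The next filler of class $c$ can be chosen whenever some eligible row contains fewer than $\gamma$ fillers of that class. Hence, it suffices to show that there are always at least $f_c/\gamma$ eligible rows.
\begin{itemize}
\item Suppose $p \ge 5$, so $e \ge q \ge 7$. Then $\gamma \ge (p-1)\beta/4$. This implies $p-1 \le 4\gamma$ and $\ell \le (p+1)\beta/2 \le (p-1)\gamma$. So \eqref{demand} gives
$$ f_c/\gamma \le e+3 \le 5e-9 \le (q-2)e-9. $$
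\item Suppose $p = 3$, so $\beta \ge 3$. Then $\gamma = \beta-1 \ge 2$ and $\ell = (3\beta+1)/2 \le 3\gamma$. So \eqref{demand} gives
$$ f_c/\gamma \le \tfrac32(e-1)+1 \le 3e-5 \le (q-2)e-5. $$
\end{itemize}

\case{2}{Assume $B = 9$.}
Now $m-k = 2$, so we may allow one filler of each of the two classes in each row. Since $\ell = 2$, the set $X_c$ is divided into at most $e-1$ groups. Each needs one filler, except that there may be a group of size $1$ that needs two. Hence $f_c \le e$.

For $1 \le r < A$, the row $L_r$ contains $r$, $r+A$, $r+2A$, and $r+3A$. If $r \equiv c \pmod 3$, then $r$ and $r+3A$ are in the class $c$ and differ modulo~$9$, so one of them avoids the forbidden class modulo~$9$. Otherwise, either $r+A$ or $r+2A$ is in the class~$c$. Consequently, an eligible row has a suitable element unless $r$ lies in one of two particular classes modulo~$9$. This excludes at most $2(A+7)/9$ rows. The number of eligible rows with a suitable element is therefore at least
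$$ (q-2)e-5-\frac{2(A+7)}{9} \ \ge\ \frac{3A}{5}-5-\frac{2(A+7)}{9} \ >\ 2, $$
because $A \ge 25$.

So we can begin by choosing the two fillers for the group of size~$1$, if there is one, from two different rows. Every other group consists of two multiples of~$q$, so only the class $0$ modulo $q$ is forbidden for its filler. For these groups, the lower bound increases by~$e$. It then exceeds~$f_c$, so there is always a suitable row that has not yet supplied a filler of class~$c$.
\end{proof}

\end{document}
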